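\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\HH{\mathscr H}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\e{{\rm e}}
\def\n{\mathbf n}
\def\div{\operatorname{div}}

\begin{document}

\title[Blow-up for the Cahn--Hilliard equation]{Finite-time blow-up for the Cahn--Hilliard equation with nonlinear diffusion and constant mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-convex gradient energy alone can produce singularities in the three-dimensional Cahn--Hilliard equation with logarithmic potential. For constant mobility, and in fact for any prescribed smooth positive mobility, we find an open set of smooth positive diffusion coefficients, containing polynomials, for which some smooth solutions become discontinuous in finite time. This happens in every smooth bounded domain, away from the pure phases, and from data arbitrarily close to a constant in $H^1$. Thus the global regularity known in two dimensions, and in three dimensions under a convexity condition, fails in general. The singularity is asymptotically self-similar. Its profile is a shrinking droplet pierced by a thin evaporating filament.
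\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain. This paper concerns the system
\begin{align}
\partial_t\phi&=\div(b(\phi)\nabla\mu),\label{CH1}\\
\mu&=-\div(a(\phi)\nabla\phi)+\tfrac12a'(\phi)|\nabla\phi|^2+\Psi'(\phi),\label{CH2}
\end{align}
subject to
\begin{equation}\label{CH3}
\partial_\n\phi=\partial_\n\mu=0\ \text{ on }\partial\Omega,\qquad \phi|_{t=0}=\phi_0 .
\end{equation}
The diffusion coefficient $a$ and the mobility $b$ are smooth and strictly positive on $[-1,1]$, and
$$
\Psi(s)=\tfrac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac{\theta_0}2s^2,\qquad 0<\theta<\theta_0 .
$$
The flow preserves the spatial mean $\overline\phi$ and dissipates the energy $\int_\Omega\frac12a(\phi)|\nabla\phi|^2+\Psi(\phi)\,dx$.

When $a$ and $b$ are constant, weak solutions are strong at all positive times \cite{AW,MZ}. For $b\equiv1$, Schimperna and Paw\l ow \cite{SP} constructed weak solutions for general $a$. They obtained regularization under conditions that make the gradient energy convex. Conti, Gatti, Giorgini and Schimperna \cite{CGGS}, extending the methods of \cite{CGGG}, dispensed with convexity in two dimensions. In three dimensions they obtained unique local strong solutions, which are global for analytic $a$ and data near an energy minimizer. Garcke, Lv and Wu \cite{GLW} carried the latter result over to two-phase flows, and recorded three-dimensional global regularity for non-constant coefficients as an open problem.

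We answer this question in the negative, already for $b\equiv1$. Loss of continuity is known for second-order parabolic systems \cite{SJ,Mo}. The freedom available here is much smaller: the equation is a scalar gradient flow, and only one function of one variable can be chosen. The heart of the paper is the following result on the equation without potential. We write $Q=(\R^3\times(-\infty,0])\setminus\{(0,0)\}$.

\begin{theorem}[Self-similar solution]\label{profile}
There exist a compact interval $I$, a positive function $a_*\in C^\infty(I)$ and $\varepsilon_*>0$ with the following property. If $a,b\in C^\infty(I)$ and $\|a-a_*\|_{C^6}+\|b-1\|_{C^6}<\varepsilon_*$, then \eqref{CH1}--\eqref{CH2} with $\Psi=0$ has a solution $\phi_*\in C^\infty(Q)$, with values in the interior of $I$, such that
$$
\phi_*(\lambda x,\lambda^4t)=\phi_*(x,t)\quad\text{for all }\lambda>0,\qquad \phi_*(\cdot,0)\text{ is not constant}.
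$$
\end{theorem}

\subsection{Main result}

\begin{theorem}\label{main}
Let $m\in(-1,1)$ and let $b\in C^\infty([-1,1])$ be positive, for instance $b\equiv1$. There is a nonempty set $\mathcal O$ of positive functions in $C^\infty([-1,1])$, open for the $C^6$ norm, with the following property. Let $a\in\mathcal O$, let $\Omega\subset\R^3$ be a smooth bounded domain, and let $x_0\in\Omega$, $\varepsilon>0$. Then there are $T>0$ and $\phi_0\in C^\infty(\overline\Omega)$, with $\overline{\phi_0}=m$ and $\|\phi_0-m\|_{H^1(\Omega)}<\varepsilon$, whose strong solution to \eqref{CH1}--\eqref{CH3} satisfies:
\begin{enumerate}
\item \underline{Regularity and separation}: $\phi$ is smooth on $(\overline\Omega\times[0,T])\setminus\{(x_0,T)\}$, and $\sup|\phi|<1$.
\item \underline{Asymptotic profile}: for a self-similar solution $\phi_*$ of the kind in Theorem \ref{profile} and some $\gamma>0$,
$$
\big|\nabla^j\big(\phi(x,t)-\phi_*(x-x_0,t-T)\big)\big|\le C\big(|x-x_0|^4+T-t\big)^{(\gamma-j)/4},\qquad 0\le j\le4 .
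$$
\item \underline{Blow-up}: $\phi(\cdot,T)$ has no limit at $x_0$, and for $t$ near $T$
$$
\|\phi(t)\|_{H^2(\Omega)}\ge C^{-1}(T-t)^{-1/8},\qquad \|\nabla\mu(t)\|_{L^2(\Omega)}\ge C^{-1}(T-t)^{-3/8}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Being open, $\mathcal O$ contains polynomials. For $|m|$ close to $1$, the constant $m$ minimizes the energy at fixed mass. Hence, even for analytic $a$, closeness to a minimizer in the energy norm alone does not give a global strong solution. The ratio $\max a/\min a$ is very large in our examples. We make no claim about quadratic $a$, or about stability of the blow-up with respect to $\phi_0$.
\end{remark}

\subsection{Strategy}
Let $b\equiv1$ and $\Psi=0$. As in \cite{ADG,CGGS}, put $w=\int_0^\phi\sqrt a$ and $\beta(w)=a(\phi)^{-1/2}$. The equation becomes
\begin{equation}\label{sys}
\beta(w)\,\partial_tw=\Delta\mu,\qquad-\Delta w=\beta(w)\,\mu ,
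\end{equation}
and every positive $\beta$ arises in this way.

If $\beta$ is allowed to vanish on a half-line, there is a radial self-similar shrinking droplet. Once $\beta$ is made positive, the droplet raises the surrounding value of $w$ by a multiple of $|\log|t||$, which destroys self-similarity. In Section \ref{S3} we cancel this drift by a line sink through the droplet. In Section \ref{S4} we replace the sink, approximately, by a smooth filament of radius $e^{-L}(cz^4-t)^{1/4}$ with $L$ large. Sections \ref{S5} and \ref{S6} correct the approximation, using $c$ to satisfy one solvability condition. Section \ref{S7} restores the potential and the boundary.

Several tools are borrowed. The gluing is a Lyapunov--Schmidt reduction along a curve, in the spirit of \cite{DKW}. An instability of the filament costs one derivative, which we recover with Taylor-series norms as in Cauchy--Kovalevskaya theory \cite{Ni}. Lemma \ref{fred} uses the Fourier--Laplace method of \cite{Ko,Ta}. Truncating a self-similar profile through a suitable choice of initial data is familiar from other equations, see e.g.\ \cite{CRS}.

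\section{Mathematical setting}

\subsection{Function spaces}
We write $x=(x',z)\in\R^2\times\R$, $r=|x'|$, $\Lambda=x\cdot\nabla$ and $d=(|x|^4-t)^{1/4}$. The operators $\nabla',\Delta'$ act on $x'$. For $\alpha=(j,k)$ we set $\partial^\alpha=\partial_t^j\partial_z^k$ and $|\alpha|=j+k$. A function is \emph{symmetric} if it depends on $x$ only through $r$ and $|z|$. It is \emph{homogeneous of degree $\nu$} if $f(\lambda x,\lambda^4t)=\lambda^\nu f(x,t)$. We denote by $\HH^\nu$ the symmetric functions in $C^\infty(Q)$ that are homogeneous of degree $\nu$.

A homogeneous function is identified with its profile $f(\cdot,-1)$. Integrals and pointwise bounds in Sections \ref{S3}--\ref{S5} are taken at $t=-1$. Let $\|\cdot\|_{-1}$ be the norm of $\dot H^{-1}(\R^3)$. If $f$ has degree $-\nu$, scaling gives
\begin{equation}\label{scal}
4\partial_tf=(\Lambda+\nu)f,\qquad(\partial_tf,f)_{-1}=\frac{2\nu-5}8\|f\|_{-1}^2 .
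\end{equation}
The second identity applies if $f\in\HH^{-\nu}$ with $\nu\ge3$, or if the profile is smooth with compact support.

For $k=0,4$, let $\mathcal C^k_\nu$ be the space on $Q$ with norm $\sup_{\lambda>0}\lambda^{-\nu}\|f(\lambda\cdot,\lambda^4\cdot)\|$, where the last norm is the parabolic H\"older norm of order $k+\frac12$ on $\{1\le d\le4\}$. We use the Schauder and $L^p$ theory of fourth-order parabolic equations \cite{So}.

A function of one variable is called \emph{Gevrey} if $|f^{(j)}|\le C^{j+1}j!^2$ for all $j$. We fix an even Gevrey cutoff $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Finally, $\Gamma=1/(4\pi|x|)$ and $G$ is the inverse Fourier transform of $e^{-|\xi|^4}$. Thus $G(0)>0>\Delta G(0)$ and $\Delta^2G=\frac14\div(xG)$.

\subsection{Linear problems}

\begin{lemma}\label{fred}
Let $\mathcal P=\partial_t+A\Delta^2+\sum_{|\iota|\le3}A_\iota\partial_x^\iota$, where $A>0$ and $A_\iota$ are smooth on $Q$ and homogeneous of degrees $0$ and $|\iota|-4$.
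\begin{enumerate}
\item If $\mathcal P$ commutes with the symmetries, it is Fredholm of index zero between the symmetric homogeneous elements of $\mathcal C^4_0$ and of $\mathcal C^0_{-4}$.
\item There are $0<\gamma'<\gamma<1$ and a right inverse of $\mathcal P$ that is bounded from $\mathcal C^0_{\nu-4}$ to $\mathcal C^4_\nu$ for both $\nu=\gamma'$ and $\nu=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C$, let $\mathcal P_\zeta$ be $\mathcal P$ acting on H\"older functions with $u(2x,16t)=2^\zeta u(x,t)$. Multiplication by $d^{-\zeta}$ turns it into a polynomial family on fixed spaces. The quotient of $Q$ by this dilation is compact and has no initial boundary. By the Schauder estimates, $\mathcal P_\zeta$ is semi-Fredholm. Deform $\mathcal P$ linearly to $\partial_t+\Delta^2$, and $\zeta$ to $-1$. The resulting operator is inverted by Duhamel's formula from $t=-\infty$, so the index is zero. The same argument on symmetric homogeneous functions gives (1).

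Let $\mathcal P_\zeta u=0$ with $\operatorname{Re}\zeta<-2$. G\aa rding's inequality gives $\frac{d}{dt}\|u\|_{L^2}^2\le C|t|^{-1}\|u\|_{L^2}^2$, with $C$ independent of $\zeta$. Since $\|u(-16)\|_{L^2}^2=2^{2\operatorname{Re}\zeta+3}\|u(-1)\|_{L^2}^2$, we get $u=0$ when $\operatorname{Re}\zeta$ is very negative. By the analytic Fredholm theorem, $\mathcal P_\zeta$ is invertible off a discrete set, which is periodic in $\operatorname{Im}\zeta$. Choose a strip $0<\gamma_1\le\operatorname{Re}\zeta\le\gamma_2<1$ of positive width avoiding this set.

For $f$ supported in $\{1\le d\le4\}$, let $u$ be the mean of
$$
\mathcal P_\zeta^{-1}\sum_{j\in\mathbb Z}2^{j(4-\zeta)}f(2^j\cdot,16^j\cdot)
$$
over a period of a vertical line in the strip. Then $\mathcal Pu=f$. By Cauchy's theorem $u$ does not depend on the line, so it is bounded in $\mathcal C^4_{\gamma_1}\cap\mathcal C^4_{\gamma_2}$. A dyadic partition of unity and scaling give (2) for any $\gamma_1<\gamma'<\gamma<\gamma_2$.
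\end{proof}

\begin{lemma}\label{medium}
There is $r_0>0$ such that, for symmetric $F,\Xi\in L^{6/5}$ supported in $B_{r_0}$, the system
$$
\tfrac14(\Lambda W+\eta)+F=\Delta M,\qquad-\Delta W=M+\Xi\qquad\text{in }\R^3
$$
has a symmetric solution $(W,M,\eta)$, linear in the data, with $\eta=-4\int(\Xi\,\Delta G+FG)\,dx$. Outside $B_1$, the functions $W+\eta\log d$ and $M$ agree with elements of $\HH^0$ and $\HH^{-2}$. Moreover,
$$
\|W-\Gamma*\Xi\|_{W^{1,6}(B_1)}+\|M+\Gamma*F\|_{W^{1,6}(B_1)}+\sup_{|x|\ge1}|W+\eta\log d|\le C\|(F,\Xi)\|_{L^{6/5}} .
$$
Every tempered solution is obtained from this one by adding a constant to $W$.
\end{lemma}

\begin{proof}
Eliminating $M$ gives $\frac14(\Lambda W+\eta)+\Delta^2W=-\Delta\Xi-F$. Testing with $G$ determines $\eta$. For zero data, $W(x/|t|^{1/4})$ solves the biharmonic heat equation. Representing it from the time $-T$ and letting $T\to\infty$ yields $W=\langle W,G\rangle$. This proves the last claim.

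By Lemma \ref{fred}(1), $\partial_t+\Delta^2:\HH^0\to\HH^{-4}$ therefore has a one-dimensional cokernel. The formula for $\eta$ shows that $(\partial_t+\Delta^2)\log d$ is not in the range. This gives existence for smooth compactly supported data.

For general data, solve the Dirichlet problem in $W^{2,6/5}(B_{4r_0})$ with $\eta=0$, which is possible for small $r_0$. Cut the solution off outside $B_{2r_0}$, and remove the resulting smooth errors as above. Then $M$ and $\Lambda W$ are bounded in $L^2(B_2)$, and interior $H^2$ estimates give the stated bound.
\end{proof}

\section{The droplet and the line sink}\label{S3}

We first consider the self-similar form of \eqref{sys} for a coefficient $\beta_{\rm d}$ vanishing on $(-\infty,0]$:
\begin{equation}\label{drop}
W=h+\Gamma*\Xi,\quad M=-\Gamma*F,\qquad \Xi=\beta_{\rm d}(W)M,\quad F=\tfrac14\beta_{\rm d}(W)\Lambda W .
\end{equation}
The \emph{drift} of a solution is $\mathcal D=-4\int\big(\Delta G(0)\,\Xi+G(0)F\big)\,dx$.

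\begin{lemma}\label{droplet}
There are a Gevrey function $\beta_{\rm d}:\R\to[0,1]$, vanishing on $(-\infty,0]$, and a smooth radial solution of \eqref{drop} with
$$
h<0,\qquad \mathcal D>0,\qquad M(0)>0>\partial_z^4M(0).
$$
The linearization of \eqref{drop} in $(W,M,h)$ has no nonzero symmetric solution that annihilates the derivative of $\mathcal D$.
\end{lemma}

\begin{proof}
Primes on radial functions denote derivatives in $s=|x|$.

\textbf{Step 1. Radial analysis.} First take $\beta_{\rm d}=\mathbf 1_{(0,\infty)}$. Let $(W_1,M_1)$ be the regular radial solution of
$$
-\Delta W_1=M_1,\qquad\Delta M_1=\tfrac14sW_1',\qquad W_1(0)=0,\quad M_1(0)=1 .
$$
As long as $(sM_1)'>0$, we have $M_1>0$, so that $(sM_1)''=\frac14s^2W_1'$ is negative and decreasing. Hence $(sM_1)'$ has a first zero $s_*$, which is simple.

For $A>0$ and $s_1$ near $s_*$, take $(W,M)=A(W_1-W_1(s_1),M_1)$ in $B_{s_1}$, and continue both functions harmonically in a $C^1$ way. Since $W_1'(s_*)\neq0$, the pair $(A,s_1)$ is a local coordinate for $(W(0),M(0))$. We have $M(\infty)=A(sM_1)'(s_1)$. Moreover $\mathcal D$ is positive and linear in $A$, because $\Xi\ge0\ge F$. Therefore the map
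\begin{equation}\label{shoot}
(W(0),M(0))\mapsto(M(\infty),\mathcal D)
\end{equation}
is a local diffeomorphism at $(A,s_1)=(1,s_*)$, where $M(\infty)=0$.

Now replace the jump of $\beta_{\rm d}$ by a Gevrey transition on $[0,\varsigma]$. Across this layer, use $W$ as the independent variable. The flow over $[0,\varsigma]$ is then $C^1$-close to the identity, so \eqref{shoot} changes little in $C^1$. For small $\varsigma$ we obtain a solution of \eqref{drop} that is nondegenerate among radial functions, with $h<0<\mathcal D$ and $W'<0$, $M'<0<M$. Near the origin, $M=M(0)(1-s^4/240+\dots)$.

\textbf{Step 2. Non-radial modes.} By symmetry, only spherical harmonics $Y_l$ of even degree $l\ge2$ remain. Let $(u,p)$ be such a mode of the linearized system, with $u=\xi(s)W'Y_l$ and $Y_l$ normalized. Put $\psi=\beta_{\rm d}(W)u$. Then $\Delta p=\frac14\Lambda\psi$, and \eqref{scal} gives
$$
\int|\nabla u|^2-\beta_{\rm d}'(W)Mu^2\,dx=\int p\psi\,dx=\tfrac58\|\psi\|_{-1}^2 .
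$$
Set $\Pi=(s^2W')^2$. Using the differentiated equation for $W$, the left-hand side equals
$$
\int_0^\infty\Pi\Big(\frac{\xi'^2}{s^2}+(l^2+l-2)\frac{\xi^2}{s^4}\Big)+\beta_{\rm d}(W)M'W'\xi^2s^2\,ds\ \ge\ \int_0^\infty\Pi\Big(\frac{\xi'^2}{s^2}+\frac{4\xi^2}{s^4}\Big)ds .
$$
Let $d\nu=-\beta_{\rm d}(W)W's^2ds$. Then $4M(s)=\int\frac{y\,d\nu(y)}{\max(s,y)}$ and $d\Pi=2s^2M\,d\nu$. Expand $\Gamma$ in spherical harmonics and use $2|\xi(s)\xi(y)|\le\frac ys\xi(s)^2+\frac sy\xi(y)^2$. This gives
$$
\tfrac58\|\psi\|_{-1}^2\le\frac18\iint\frac{|\xi(s)\xi(y)|}{\max(s,y)}\,d\nu\,d\nu\le\frac12\int\frac{M\xi^2}s\,d\nu=\frac14\int\frac{\xi^2}{s^3}\,d\Pi\le\int_0^\infty\Pi\Big(\frac{\xi'^2}{4s^2}+\frac{\xi^2}{s^4}\Big)ds,
$$
where the last step is an integration by parts. Hence $\xi=0$, and then $p=0$.
\end{proof}

\begin{proposition}\label{outer}
There are a Gevrey function $\beta_\e\ge1$, equal to $1$ on $(-\infty,0]$, and a solution $(w_\e,\mu_\e)$ of \eqref{sys} with $\beta=\beta_\e$ in $\{r>0\}$, such that:
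\begin{enumerate}
\item $w_\e-\log(r/d)\in\HH^0$, $\mu_\e\in\HH^{-2}$, and $K=\{w_\e\ge-1\}$ is a compact subset of $\{r>0\}$.
\item $\mu_\e(0)>0>\partial_z^4\mu_\e(0)$.
\item For $(f_1,f_2)\in\HH^{-4}\times\HH^{-2}$, the system
\begin{equation}\label{linout}
\partial_t(\beta_\e(w_\e)u)-\Delta p=f_1,\qquad-\Delta u-\beta_\e'(w_\e)\mu_\e u-\beta_\e(w_\e)p=f_2
\end{equation}
has a solution in $\HH^0\times\HH^{-2}$. It is unique among symmetric tempered profiles in $H^1_{\rm loc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(W^\circ,M^\circ,h^\circ)$ be the droplet of Lemma \ref{droplet}, with drift $\mathcal D^\circ$. Take a ball $B$ centered at the origin such that $W^\circ<h^\circ/2$ outside $\frac12B$. For small $\epsilon>0$ put $\lambda=\epsilon\mathcal D^\circ$.

Let $(\widetilde W,M,h)\in W^{1,6}(B)^2\times\R$ be symmetric and close to the droplet. Set $W=\widetilde W+\lambda\log r$, so that $\Lambda W=\Lambda\widetilde W+\lambda$, and define $F,\Xi\in L^2(B)$ as in \eqref{drop}. Apply Lemma \ref{medium} to $\epsilon^{-3}(F,\Xi)(\cdot/\epsilon)$, whose $L^{6/5}$ norm is $O(\epsilon^{-1/2})$, and call the solution $(W^\epsilon,M^\epsilon,\eta^\epsilon)$. Consider the equations
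\begin{equation}\label{fix}
\widetilde W=h+\epsilon W^\epsilon(\epsilon\,\cdot),\qquad M=\epsilon M^\epsilon(\epsilon\,\cdot),\qquad\eta^\epsilon=\mathcal D^\circ .
\end{equation}
As linear maps of $(F,\Xi)\in L^2(B)^2$, the quantities $\epsilon W^\epsilon(\epsilon\cdot)$, $\epsilon M^\epsilon(\epsilon\cdot)$, $\eta^\epsilon$ differ from $\Gamma*\Xi$, $-\Gamma*F$, $\mathcal D$ by $O(\epsilon^{1/2})$. Also $\lambda\log r\to0$ in $L^q(B)$ for every $q<\infty$. Thus \eqref{fix} converges in $C^1$ to the system formed by \eqref{drop} and $\mathcal D=\mathcal D^\circ$. The linearization of the latter is a compact perturbation of the identity, and it is injective by Lemma \ref{droplet}. So \eqref{fix} has nondegenerate solutions converging to the droplet as $\epsilon\to0$.

The sources vanish near $\partial B$ and near the axis. Hence $\widetilde W$ and $M$, extended by \eqref{fix}, are smooth in $\R^3$. Lemma \ref{medium} and $\lambda\log(1/\epsilon)\to0$ give $W\le h^\circ/4$ outside $B$. Therefore $(W,M)$ solves \eqref{sys} off the axis, with $\beta=\epsilon^2+\beta_{\rm d}$.

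Since $\partial_zW=\partial_z\widetilde W$, repeated differentiation in $z$ bounds $\partial_z^k\widetilde W$ and $\partial_z^kM$ in $W^{2,6}_{\rm loc}$, uniformly in $\epsilon$. Thus $\partial_z^kM(0)\to\partial_z^kM^\circ(0)$ for every $k$. Fix a small $\epsilon$ and set
$$
(w_\e,\mu_\e)=\lambda^{-1}(W,M)(\cdot/\epsilon),\qquad\beta_\e=1+\epsilon^{-2}\beta_{\rm d}(\lambda\,\cdot).
$$
This gives (1) and (2). The coefficients of \eqref{linout} are smooth on $Q$. By the uniqueness in Lemma \ref{medium}, a tempered solution with $f_1=f_2=0$ solves the linearization of \eqref{fix} after rescaling, so it vanishes. Eliminating $p$ and applying Lemma \ref{fred}(1) completes the proof of (3).
\end{proof}

\section{The filament and the approximate solution}\label{S4}

\subsection{The cross-section}
Let $X$ be the radial variable in $\R^2$, and set
$$
S(X)=\tfrac12\operatorname{arcsinh}X^2,\qquad Z=XS'=\frac{X^2}{\sqrt{1+X^4}},\qquad\Theta(s)=2\cosh^{-3}(2s).
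$$
Direct computation in $\R^2$ gives
\begin{equation}\label{core}
\begin{gathered}
\Delta S=\Theta(S)=2(1+X^4)^{-3/2},\qquad-\Delta Z+\Theta'(S)Z=-2\Theta(S),\\
\Delta\log(1+X^4)=8\,\Theta(S)Z,\qquad\int_{\R^2}\Theta(S)Z=\pi .
\end{gathered}
\end{equation}

\begin{lemma}\label{section}
On radial functions with finite norm $\|U\|^2=\int_{\R^2}|\nabla U|^2+(1+X)^{-3}U^2$, the form $\mathcal Q(U)=\int_{\R^2}|\nabla U|^2+\Theta'(S)U^2$ is nondegenerate, and
$$
\mathcal Q(U)\ge C^{-1}\|U\|^2-C\Big(\int_{\R^2}\Theta(S)U\Big)^2 .
$$
\end{lemma}

\begin{proof}
In the variable $y=\tanh(2\log X)$ we have $\mathcal Q(U)=4\pi\int_{-1}^1(1-y^2)U_y^2-\frac34U^2\,dy$. The Legendre eigenvalues are $0,2,6,\dots$, so $\mathcal Q$ is nondegenerate with exactly one negative direction. By \eqref{core}, $\mathcal Q(Z)=-2\pi$, and the $\mathcal Q$-orthogonal complement of $Z$ is $\{\int\Theta(S)U=0\}$. Hence $\mathcal Q$ is coercive on this subspace.
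\end{proof}

\subsection{The coefficient and the weights}
Let $L$ be a large integer and $\delta=(8/L)^{1/2}$. Define $\beta\ge1$ by
$$
\log\beta(s)=\log\beta_\e(s)+\chi\Big(\frac{8(s+L)}L\Big)\log\big(\delta e^{2L}\Theta(s+L)\big).
$$
The function $g=(\log\beta)'$ is Gevrey uniformly in $L$, and
\begin{equation}\label{gb}
|g^{(j)}(s)|\le C_j\big(\mathbf 1_{s\ge0}+e^{-|s+L|}+L^{-1}\big),\qquad j\ge1 .
\end{equation}
Put $c_0=-\partial_z^4\mu_\e(0)/(12\mu_\e(0))>0$. From now on, constants are independent of $L$ and of a parameter $c\in[c_0/2,2c_0]$, and $o(\cdot)$ refers to $L\to\infty$.

We introduce $R=\max\{1,r,|z|\}$, $\rho=e^{-L}R$, and
$$
P_1=\frac\rho{(\rho+r)^3},\qquad P_2=\frac1{R(\rho+r)},\qquad P=P_1+P_2+\frac1{L^2(\rho+r)^2}.
$$
Let $V$ be the space of symmetric functions with norm $\|U\|_V^2=\int|\nabla U|^2+PU^2\,dx$. At height $z$, let $D_z$ be the disc $\{r\le\max(1,|z|)\}$ and $D_z^0$ the disc $\{r\le\rho\}$. On $D_z$ we have
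\begin{equation}\label{log}
|U(r_1)-U(r_2)|^2\le|\log(r_1/r_2)|\int_{D_z}|\nabla'U|^2 .
\end{equation}
Together with Hardy's inequality in $\R^3$, this yields, for $U\in V$,
\begin{equation}\label{hardy}
\int P_2U^2\le C\int|\nabla U|^2,\qquad\|U\|_V^2\le C\int\big(|\nabla U|^2+P_1U^2\big)\le CL\int|\nabla U|^2 .
\end{equation}
Note also that $\|R^{-1}\|_V\le C$.

An even integer $N\ge8$, independent of $L$, will be fixed in Section \ref{S5}. For $f=(f_1,f_2)$ set
$$
\|f\|_\Y=\sum_{|\alpha|\le N}\Big(\|\partial^\alpha f_1\|_{-1}+\sup R^{|\alpha|}P^{-1}|\partial^\alpha f_2|\Big).
$$
With any norm we associate
$$
\|q\|^\sharp=\sum_{n=0}^{L^2}\frac{\tau_n}{n!}\|\partial_z^nq\|,\qquad\tau=e^{-L/8},\quad\tau_0=1,\quad\tau_n=\tau^{2n-1}\ \ (n\ge1).
$$
Since $\tau_{i+j}\le\tau_i\tau_j$, product estimates carry over to these norms.

\subsection{The approximate solution}
Set
$$
\sigma_0=(cz^4-t)^{1/4},\qquad\vartheta=z^4/\sigma_0^4,\qquad\omega=\chi(r/\sigma_0),\qquad k(c)=\tfrac12\mu_\e(0)(c-c_0).
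$$
We need two first-order corrections. The first accounts for the action of $\mu_\e$ on the filament. It is a function $\sigma_1(z,t)$, even in $z$, homogeneous of degree $4$ and smooth off the origin, with
\begin{equation}\label{sig1}
\partial_t\sigma_1=k(c)\vartheta-\sigma_0^2\,\mu_\e|_{r=0}.
\end{equation}
At $t=-1$ the left-hand side is $(\frac14z\partial_z-1)\sigma_1$. By the choice of $k(c)$, the Taylor coefficient of $z^4$ on the right vanishes, so a smooth even solution exists. Integrating \eqref{sig1} in time shows that it is smooth up to $t=0$ for $z\ne0$.

The second correction accounts for the mass flux of the filament. Put $\mu_s=\frac18\omega\sigma_0^{-2}\log(r/\sigma_0)$, and let $(w_1,\mu_1)$ solve \eqref{linout} with right-hand side
$$
\big(1-\chi(j_Lr/\sigma_0)\big)\big(\Delta\mu_s,\ \beta_\e(w_\e)\mu_s\big).
$$
Here $j_L\to\infty$ so slowly that every smooth seminorm of $(w_1,\mu_1)$ is $O(\log L)$.

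Apply the Fourier multiplier $\chi(-i\partial_z/L)$ to the profiles of $w_\e-\log r+\delta w_1$, of $\mu_\e+\delta\mu_1$ and of $\sigma_1$. Call the results $\hat w$, $\hat\mu$ and $\hat\sigma_1$. All positive-order moments of the kernel vanish. By Taylor's formula, each profile therefore changes by a Schwartz function of size $O(L^{-\infty})$, which we extend homogeneously in time. Finally, put
$$
\sigma=(\sigma_0^4+\delta\hat\sigma_1)^{1/4},\qquad X=e^Lr/\sigma,\qquad H=\log(\sqrt2/\sigma)-\hat w|_{r=0},\qquad P_0=\omega\,e^{2L}\sigma^{-2}\Theta(S(X)),
$$
and define
\begin{align*}
w_L&=\log r+\hat w+\omega\big[S(X)-\log(\sqrt2X)+H\,(1-S(X)/L)\big]\in\HH^0,\\
\mu_L&=\hat\mu+\tfrac\delta2\,\omega\,\sigma\,\partial_t\sigma\,\big[L-\tfrac14\log(1+X^4)\big]\in\HH^{-2}.
\end{align*}
All choices are made continuously in $c$.

\begin{lemma}\label{approx}
The error
$$
\mathcal E=\big(\beta(w_L)\partial_tw_L-\Delta\mu_L,\ \ -\Delta w_L-\beta(w_L)\mu_L+\delta k(c)\vartheta P_0\big)
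$$
satisfies $\|\mathcal E\|_\Y^\sharp=o(\delta)$. Moreover, $\|(0,\vartheta P_0)\|^\sharp_\Y\le C$, $|\nabla w_L|\le C/(\rho+r)$, and for $|\alpha|\le N$
\begin{equation}\label{wb}
|\Delta\partial^\alpha w_L|\le CPR^{-|\alpha|},\qquad|\partial^\alpha w_L|+P^{-1/2}|\nabla\partial^\alpha w_L|\le CR^{-|\alpha|}\quad\text{if }\alpha\neq0 .
\end{equation}
For $1\le n\le L^2$, both bounds hold for $\partial_z^nw_L$, including $\alpha=0$, with $L^{Cn}$ in place of $C$. Finally,
\begin{equation}\label{pot}
\beta(w_L)\le C(1+\delta R^2P_1),\qquad g(w_L)\Delta w_L=\omega e^{2L}\sigma^{-2}\Theta'(S)+O(\mathbf 1_K)+o(1)P .
\end{equation}
\end{lemma}

\begin{proof}
Each expansion below may be differentiated by $\partial^\alpha$, with a gain of $R^{-|\alpha|}$ in the remainder. Indeed, $\partial_t$ and $\partial_z$ act on functions of $X$ through $X\partial_X$.

\textbf{Inner region $r\le e^{-L/2}R$.} Here $\omega=1$ and
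$$
w_L=-L+(1-H/L)S(X)+\hat w-\hat w|_{r=0},
$$
where the last difference is $O(r^2/R^2)$. The constant $1$ is exponentially small compared with $R^2P$. So is $e^{2L}\Theta(S)$ wherever $S\ge L/9$, which covers the range where the cutoff in $\beta$ acts. Consequently
\begin{equation}\label{bin}
\beta(w_L)=\delta\sigma^2P_0+O(\delta R^2P/L),\qquad\Delta w_L=P_0+O(P/L).
\end{equation}
By $\delta^2L=8$ and \eqref{sig1},
$$
\delta\sigma^2\mu_L=\delta\sigma^2\hat\mu+\partial_t\sigma^4+O\big(\delta^2\log(2+X)\big)=-1+\delta k(c)\vartheta+o(\delta)\log(2+X).
$$
Hence $\mathcal E_2=o(\delta)P$. By \eqref{core}, both $\beta(w_L)\partial_tw_L$ and $\Delta\mu_L$ equal $-\delta\sigma\,\partial_t\sigma\,ZP_0$ up to $O(\delta R^{-2}P/L)$.

\textbf{Outer region $r\ge e^{-L/2}R$.} Here $\beta(w_L)=\beta_\e(w_L)$, and $w_L\le-\frac12$ outside $K$. Up to exponentially small terms and Schwartz terms of size $O(L^{-\infty})$,
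$$
w_L=w_\e+\delta w_1-\frac{\omega H}L\log\frac{\sqrt2r}\sigma,\qquad\mu_L=\mu_\e+\delta\mu_1-\frac\delta2\omega\sigma\,\partial_t\sigma\log\frac r\sigma .
$$
The last term is $\delta\mu_s$ to first order in $\delta$. Use $\Delta'\log r=0$ and the equations for $(w_\e,\mu_\e)$ and $(w_1,\mu_1)$. We obtain
$$
R^2|\mathcal E_1|+|\mathcal E_2|\le\big(o(\delta)+C\delta\,\mathbf 1_{r\le2\sigma_0/j_L}\big)R^{-2}\log(2R/r)+e^{-L}P_2=o(\delta)P_2 .
$$

Altogether, $|\mathcal E_1|\le o(\delta)R^{-2}(\delta P+P_2)$, and \eqref{hardy} gives $\|\mathcal E\|_\Y=o(\delta)$. The bound on $\nabla w_L$ and the bounds \eqref{wb}, \eqref{pot} are read from the same formulas.

\textbf{High derivatives.} Let $1\le n\le L^2$. By Bernstein's inequality, $n$ further $z$-derivatives of $\hat w$, $\hat\mu$ or $\hat\sigma_1$ cost at most $L^{Cn}$. The functions $\chi$ and $g$ are Gevrey, the explicit functions of $\log X$ are analytic in a strip, and $n!\le L^{2n}$. Fa\`a di Bruno's formula therefore gives the bounds on $\partial_z^nw_L$. It also bounds $\partial_z^n$ of each term of $R^2\mathcal E_1$ and $\mathcal E_2$ by $L^{Cn}P$. Since $\sum_{n\ge1}\tau_nL^{Cn}$ is exponentially small, the $\sharp$-estimates follow.
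\end{proof}

\section{Uniform estimates for the linearized system}\label{S5}

Consider any family of pairs $(w,\mu)=(w_L+v,\mu)\in\HH^0\times\HH^{-2}$ such that, uniformly,
\begin{equation}\label{near}
\|v\|_\X^\sharp=o(\delta),\qquad\|(0,\mathcal G)\|_\Y^\sharp=o(1),\qquad\text{where }\mathcal G=-\Delta w-\beta(w)\mu .
\end{equation}
Here
$$
\|u\|_\X=\|R^{-1}u\|_V+\sum_{1\le|\alpha|\le N}\|\partial^\alpha u\|_V+\sum_{|\alpha|\le N/2}\sup_z\,R^{-3/2}\rho\,\|\Delta\partial^\alpha u\|_{L^2(D^0_z)} .
$$
In this section $\beta$ stands for $\beta(w)$. We set
$$
\A=-\Delta-\beta'(w)\mu=-\Delta+g(w)(\Delta w+\mathcal G),\qquad\ell(u)=\int_{|z|<1}P_0u\,dx .
$$

\begin{proposition}\label{linear}
There is $N$ such that, under \eqref{near} and for $L$ large, every solution $(u,p,\varkappa)\in\HH^0\times\HH^{-2}\times\R$ of
\begin{equation}\label{lin}
\partial_t(\beta u)-\Delta p=f_1,\qquad\A u-\beta p=f_2+\varkappa\vartheta P_0,\qquad\ell(u)=0
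\end{equation}
satisfies $\|u\|_\X^\sharp+|\varkappa|\le C\|f\|_\Y^\sharp$.
\end{proposition}

\subsection{Multipliers and a G\aa rding inequality}
Define
$$
\|q\|_\M=\|q\|_{L^\infty}+\sup_{\|U\|_V\le1}\|U\nabla q\|_{L^2}.
$$
This is an algebra norm, and integration by parts gives
\begin{equation}\label{prod}
\|qU\|_V+\|q\Delta U\|_{V'}+\|U\Delta q\|_{V'}\le C\|q\|_\M\|U\|_V .
\end{equation}
We have $\Lambda P=-2P$ where $R>1$, and $|\Lambda P|+|\partial_zP|\le CP$ almost everywhere. Therefore $(\Lambda q,q)_V=-\frac12\|q\|_V^2+O(\|R^{-1}q\|_V^2)$. By \eqref{scal}, uniformly in $\nu\ge1$,
\begin{equation}\label{down}
\|q\|_V+\|\Lambda q\|_V\le C\big(\|\partial_tq\|_V+\|R^{-1}q\|_V\big),\qquad q\in\HH^{-\nu}.
\end{equation}

Foliate $\R^3$ by the discs $D_z$ with $|z|<1$ and by the boundaries of the cylinders $\{R\le\text{const}\}$. For a leaf $\Sigma$ put $I_\Sigma(q)^2=\int_\Sigma|\nabla q|^2+Pq^2$. The one-dimensional Sobolev inequality across the leaves gives
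\begin{equation}\label{slice}
I_\Sigma(q)\le CR^{-1/2}\big(\|q\|_V+\|\partial_zq\|_V+\|\Lambda q\|_V\big).
\end{equation}

\begin{lemma}\label{mult}
If $u\in\HH^{-\nu}$ for an integer $\nu\ge0$ and $|\alpha|\le N/2$, then $\|\partial^\alpha u\|_\M\le C\delta^{-1}\|u\|_\X$, with $C$ independent of $\nu$. For fixed $L$, every $\X$-bounded subset of $\HH^0$ is bounded and equicontinuous on $\{1\le d\le4\}$.
\end{lemma}

\begin{proof}
Let $\|u\|_\X=1$, $q=\partial^\alpha u$, and $J_\Sigma(q)=\rho^{1/5}\|\nabla q\|_{L^{5/2}(\Sigma\cap\{r\le\rho\})}$. Use \eqref{log} for $r\ge\rho$ and the rescaled Sobolev embeddings on $D_z^0$. This gives
$$
\sup_\Sigma|q|\le C\big(\sqrt L\,I_\Sigma(q)+J_\Sigma(q)\big),\qquad\|U\nabla q\|_{L^2(\Sigma)}\le C\big(\sqrt L\,I_\Sigma(q)+J_\Sigma(q)\big)I_\Sigma(U).
$$
It remains to bound $I_\Sigma(q)$ and $J_\Sigma(q)$.

Suppose first that $q$ has negative degree. By \eqref{down} and \eqref{slice}, $I_\Sigma$ is $O(R^{-1/2})$ on $q$, $\Lambda q$, $\partial_zq$ and $\partial_z^2q$. Since $q$ is radial in $x'$, on $D_z^0$ we have
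$$
\rho|\nabla'q|\le C\rho\|\Delta'q\|_{L^2(D_z^0)}\le CR^{3/2}.
$$
Interpolation between $L^2$ and $L^\infty$ bounds the contribution of $\nabla'q$ to $J_\Sigma(q)$ by $CR^{-2/5}R^{3/10}$. For $\partial_zq$ we use the Sobolev embedding, after writing $z\partial_zq=\Lambda q-r\partial_rq$ if $|z|\ge1$. Thus $J_\Sigma(q)\le CR^{-1/10}$.

If $q=u$ has degree zero, the same argument applies on the leaves with $R=1$. For $R>1$, both $I_\Sigma$ and $J_\Sigma$ are dilation invariant. We can thus integrate the decaying bounds for $\Lambda u=4\partial_tu$ against $dR/R$. This proves the first claim.

For fixed $L$, these estimates give a uniform H\"older bound on the rescaled leaves, together with $|\partial_zu|\le C$ and $|\Lambda u|\le CR^{-1/10}$. Equicontinuity up to $t=0$ follows.
\end{proof}

In particular, $\|v\|_\M=o(1)$. Let $\Phi$ be a fixed polynomial in $g$ and its derivatives. By \eqref{gb}, $|\Phi'(w)\nabla w_L|\le C\sqrt P$, and hence $\|\Phi(w)\|_\M\le C$. The same holds with $w_L+sv$, $0\le s\le1$, in place of $w$. It follows that $\A:V\to V'$ is bounded, and that it differs from $-\Delta+g(w_L)\Delta w_L$ by $o(1)$.

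\begin{lemma}\label{garding}
There is $C_1$, independent of $N$, such that for $L$ large and $U\in\HH^{-\nu}$, $\nu\ge3$,
$$
\langle\A U,U\rangle\ge C_1^{-1}\|U\|_V^2-C_1\|\beta U\|_{-1}^2-C_1L\min\big\{\|\beta U\|_{-1}^2,\ e^{-L}\|\partial_z(\beta U)\|_{-1}^2\big\}.
$$
\end{lemma}

\begin{proof}
Put $\bar U(z)=\int_{D_z}P_0U\,dx'$. Apply Lemma \ref{section} on each $D_z$, extending $U$ by its boundary value. By \eqref{pot} and \eqref{hardy},
$$
\langle\A U,U\rangle\ge C^{-1}\|U\|_V^2-C\int_KU^2\,dx-C\int\bar U^2\,dz .
$$
Let $\varphi\ge\mathbf 1_K$ be a fixed symmetric cutoff supported off the axis. Then
$$
\int\varphi U^2=\int\beta U\cdot\beta^{-1}\varphi U\le C\|\beta U\|_{-1}\|U\|_V .
$$
We bound $\int\bar U^2$ in two ways. For fixed $A\ge1$, the function $\chi(X/A)e^{2L}\sigma^{-2}/\beta$ has $\M$-norm at most $C_A/\delta$. The same duality therefore gives
$$
\int\bar U^2dz\le C_A\delta^{-1}\|\beta U\|_{-1}\|U\|_V+CA^{-1}\|U\|_V^2 .
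$$
Taking $A$ large yields the first alternative.

For the second, write $\beta U=\Delta\psi$ with $\psi\in\dot H^1$. Let $\chi_1$ equal $1$ for $r\le\rho$, vanish for $r\ge e^{-L/2}R$, and be affine in $\log r$ in between. By \eqref{bin},
$$
\int_{D_z}\beta U\chi_1\,dx'=\delta\sigma^2\big(\bar U+o(1)\|\sqrt PU\|_{L^2(D_z)}\big).
$$
Integrating by parts in $x'$, the left-hand side is bounded in modulus by
$$
CL^{-1/2}\|\nabla'\psi\|_{L^2(D_z)}+Ce^{-L/2}R\,\|\partial_z^2\psi\|_{L^2(D_z)} .
$$
Since $\sigma$ is comparable to $R$ on $D_z$, we conclude that
\[
\int\bar U^2dz\le C\|\beta U\|_{-1}^2+CLe^{-L}\|\partial_z(\beta U)\|_{-1}^2+o(1)\|U\|_V^2 .\qedhere
\]
\end{proof}

We now fix an even $N\ge8$ with $(2N-5)/8\ge C_1+1$.

\subsection{Proof of Proposition \ref{linear}}
Set
$$
\|u\|_{\rm low}=\sum_{|\alpha|<N}\|R^{-1}\partial^\alpha u\|_V,\qquad\mathcal K=\|u\|_{\rm low}+|\varkappa|+\|f\|^\sharp_\Y .
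$$
Observe that $\|u\|_{\rm low}^\sharp\le\|u\|_{\rm low}+C\tau\|u\|_\X^\sharp$. Steps 1--3 bound $u$ by $\mathcal K$. Steps 4--5 remove the first two terms of $\mathcal K$.

\smallskip
\textbf{Step 1. The coefficients.} We call $|\alpha|$ the \emph{order} of $\partial^\alpha\partial_z^n$, whatever the extra index $n$. Let $c_{\alpha,n}$ denote any of
$$
\beta^{-1}\partial^\alpha\partial_z^n\beta,\qquad\beta\,\partial^\alpha\partial_z^n\beta^{-1},\qquad\partial^\alpha\partial_z^n[g(w)] .
$$
Let $c^L_\alpha$ be the value of $c_{\alpha,0}$ for $v=0$, and put $\tilde c_{\alpha,n}=c_{\alpha,n}-\mathbf 1_{n=0}\,c^L_\alpha$. By \eqref{wb}, $\|R^{|\alpha|}c_\alpha^L\|_\M\le C$. We claim that
\begin{equation}\label{coef}
\sum_{n\le L^2}\frac{\tau_n}{n!}\|\tilde c_{\alpha,n}\|_\M=o(1)\quad(|\alpha|\le N/2),\qquad\sum_{n\le L^2}\frac{\tau_n}{n!}\|\tilde c_{\alpha,n}\|_V=o(\delta)\quad(1\le|\alpha|\le N).
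\end{equation}

For $n=0$, the function $\tilde c_{\alpha,0}$ is a sum of products of a bounded multiplier, derivatives of $w_L$, and at least one factor $\partial^{\alpha'}v$. The $\M$-bound follows from Lemma \ref{mult}. For the $V$-bound we use the following rule. Place the $v$-factor of highest order in $V$. If that order is zero, borrow a weight $R^{-1}$ from a derivative of $w_L$. All other $v$-factors have order at most $N/2$ and are placed in $\M$.

For $n\ge1$ and $\Phi\in\{\beta,1/\beta,g\}$, we have
$$
\frac{\tau_n}{n!}\partial_z^n[\Phi(w)]=\sum_{k=1}^n\frac{\tau^{k-1}}{k!}\Phi^{(k)}(w)\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\ \prod_{i=1}^k\frac{\tau_{n_i}}{n_i!}\partial_z^{n_i}w .
$$
Apply $\partial^\alpha$, and divide by $\Phi(w)$ in the first two cases. The coefficients are then polynomials in the $g^{(j)}(w)$. Their $\M$-norm is at most $C$ for $k=1$, and at most $L^{Ck}$ in general. Split $w=w_L+v$ and use the same rule. Terms containing $\partial_z^{n_i}w_L$ are exponentially small by Lemma \ref{approx}. So are the terms with $k\ge2$, because of $\tau^{k-1}$. The remaining ones are controlled by \eqref{near}. This proves \eqref{coef}.

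\smallskip
\textbf{Step 2. Top-order estimate.} Let $|\alpha|=N$, $0\le n\le L^2$, $D=\partial^\alpha\partial_z^n$ and $U=\beta^{-1}D(\beta u)$. Apply Leibniz' rule to $\beta u$ and to $p=\beta^{-1}(\A u-f_2-\varkappa\vartheta P_0)$, and write
$$
U=Du+\mathcal R_1,\qquad\beta Dp=\A U+\mathcal R_2 .
$$
We claim that
\begin{equation}\label{comm}
\sum_{n\le L^2}\frac{\tau_n}{n!}\big(\|\mathcal R_1\|_V+\|\mathcal R_2\|_{V'}\big)\le C\mathcal K+o(1)\|u\|_\X^\sharp .
\end{equation}
There are three kinds of terms, all estimated with \eqref{prod}.
\begin{itemize}
\item Terms with $u$ and at least one factor $\tilde c$ or one derivative of $\Delta v$. Apply the rule of Step 1 to these factors and $u$ together, preferring $u$ in case of a tie. If $u$ goes in $V$, the other factors give $o(1)$. Otherwise \eqref{coef}, \eqref{near} and Lemma \ref{mult} give $o(\delta)\,\delta^{-1}\|u\|^\sharp_\X$.
\item Terms with $u$ whose coefficients are the $c^L$ and derivatives of $\Delta w_L+\mathcal G$. If part of $\partial_z^n$ falls on a coefficient, the contribution is $o(1)\|u\|_\X^\sharp$. Otherwise part of $\partial^\alpha$ does. It supplies a weight $R^{-1}$, and the contribution is at most $C\|u\|^\sharp_{\rm low}$.
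\item Terms with $f_2+\varkappa\vartheta P_0$. If the factor $c_{\alpha',i}$ has positive order, place it in $V$ and use $\|Pq\|_{V'}\le\|q\|_V$. Otherwise it is bounded, and the source carries the weight $R^{-N}$. These terms give $C(\|f\|_\Y^\sharp+|\varkappa|)$.
\end{itemize}

Now apply $D$ to the first equation in \eqref{lin} and take the $\dot H^{-1}$ product with $\beta U$. By \eqref{scal},
$$
\frac{2(N+n)-5}8\|\beta U\|_{-1}^2+\langle\A U,U\rangle\le\|Df_1\|_{-1}\|\beta U\|_{-1}+\|\mathcal R_2\|_{V'}\|U\|_V .
$$
Use the first alternative of Lemma \ref{garding} for $n=L^2$ and the second for $n<L^2$. We get
$$
\|U\|_V+\|D(\beta u)\|_{-1}\le C\big(\|Df_1\|_{-1}+\|\mathcal R_2\|_{V'}\big)+C\,\mathbf 1_{n<L^2}\sqrt L\,e^{-L/2}\|\partial_zD(\beta u)\|_{-1}.
$$
Multiply by $\tau_n/n!$ and sum. The last term is absorbed, because $\tau_n/n!\le L^2e^{L/4}\tau_{n+1}/(n+1)!$. Hence
\begin{equation}\label{top}
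\sum_{|\alpha|=N}\big(\|\partial^\alpha u\|_V^\sharp+\|\partial^\alpha(\beta u)\|_{-1}^\sharp\big)\le C\mathcal K+o(1)\|u\|_\X^\sharp .
\end{equation}

\smallskip
\textbf{Step 3. The remaining norms.} By \eqref{down}, the right-hand side of \eqref{top} bounds $\|\partial^\alpha u\|_V^\sharp$ for all $1\le|\alpha|\le N$. By \eqref{scal} and $\Delta p=\partial_t(\beta u)-f_1$, it also bounds $\|\nabla\partial^\alpha p\|^\sharp_{L^2}$ for $|\alpha|<N$.

For the last part of the $\X$-norm, differentiate
$$
\Delta u=-\beta p+g(w)(\Delta w_L+\mathcal G+\Delta v)u-f_2-\varkappa\vartheta P_0
$$
to order at most $N/2$. The factors $c_{\alpha,n}$ are bounded in $L^\infty$ by Step 1. On $D_z^0$ we have $\beta\le C\delta R^2\rho^{-2}$ and $\|q\|_{L^2(D_z^0)}\le C\rho I_\Sigma(q)$. If $q$ is a derivative of $p$, then \eqref{slice}, \eqref{down} and \eqref{hardy} give
$$
\rho\|\beta q\|_{L^2(D^0_z)}\le C\delta R^2I_\Sigma(q)\le CR^{3/2}\sum_{|\alpha|\le1}\|\nabla\partial^\alpha q\|_{L^2}.
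$$
The terms with $\Delta w_L+\mathcal G=O(\rho^{-2})$ are bounded by $I_\Sigma$ of derivatives of $u$, hence by the norms already estimated. Those with $\Delta v$ contribute $o(1)\|u\|_\X^\sharp$ by Lemma \ref{mult}, and the sources contribute $C\mathcal K$. We conclude that
\begin{equation}\label{apriori}
\|u\|_\X^\sharp+\|\nabla p\|_{L^2}\le C\mathcal K .
\end{equation}

\smallskip
\textbf{Step 4. The limit problems.} Suppose that the proposition fails. Then there is a sequence $L\to\infty$ along which $\|u\|_\X^\sharp+|\varkappa|=1$ and $\|f\|_\Y^\sharp\to0$. We may assume that $c$ and $\varkappa$ converge, and we keep the same letters for their limits. By \eqref{apriori}, $\nabla p$ is bounded in $L^2$.

Any weak limit of $(u,p)$ in $H^1_{\rm loc}$ is tempered and solves \eqref{linout} with zero data off the axis. A line has zero capacity, so it solves \eqref{linout} in $\R^3$. By Proposition \ref{outer} it vanishes. In particular, $u\to0$ in $L^2_{\rm loc}$.

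Next use the variables $(\xi,z)$ with $\xi=e^Lx'$. The functions $\partial_z^ju$ and $\nabla_\xi\partial_z^ju$, $j\le N$, are locally bounded in $L^2$. Along a subsequence, $u\to\hat u$ strongly in $L^2_{\rm loc}$, and $\hat u(\cdot,z)$ belongs to the space of Lemma \ref{section} for a.e.\ $z$. By \eqref{hardy}, $\delta p$ has a weak limit $\hat p$. It does not depend on $\xi$, since $\delta\nabla_\xi p\to0$. With $X=|\xi|/\sigma_0$, the second equation in \eqref{lin} gives, by \eqref{pot} and \eqref{bin},
$$
-\sigma_0^2\Delta_\xi\hat u+\Theta'(S)\hat u=\Theta(S)\big(\sigma_0^2\hat p+\varkappa\vartheta\big).
$$
Lemma \ref{section} and \eqref{core} imply
\begin{equation}\label{zeta}
\hat u=-\zeta(z)Z,\qquad2\zeta=\sigma_0^2\hat p+\varkappa\vartheta,
\end{equation}
where $\zeta\in H^N_{\rm loc}(\R)$ is even. We regard $\zeta$ as homogeneous of degree zero.

Test the first equation in \eqref{lin} with $\delta^{-1}\varphi(z)\chi_2(r)$, where $\varphi\in C_c^\infty(\R)$ and $\chi_2=\min\{1,L^{-1}\log_+(1/r)\}$. This function is bounded in $\dot H^1$, and $\|\chi_2\|_{L^2(\R^2)}+\|r\partial_r\chi_2\|_{L^\infty}\le C/L$. So the contributions of $f_1$, of $\partial_z^2p$ and of $r\partial_r\chi_2$ vanish in the limit. Furthermore, in the sense of distributions in $z$,
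\begin{gather*}
\delta^{-1}\int\beta u\chi_2\,dx'\to\int\Theta(S)\hat u\,d\xi=-\pi\sigma_0^2\zeta,\\
\delta^{-1}\int\nabla'p\cdot\nabla'\chi_2\,dx'=\frac{\pi\delta}4\big(p|_{r=e^{-L}}-p|_{r=1}\big)\to\frac\pi4\hat p .
\end{gather*}
Thus $\partial_t(\sigma_0^2\zeta)=\hat p/4$. Combined with \eqref{zeta}, this is $\partial_t(\sigma_0^4\zeta)=-\varkappa\vartheta/4$, that is,
$$
(z\partial_z-4)(\sigma_0^4\zeta)=-\varkappa\,\frac{z^4}{1+cz^4}.
$$
Since $\zeta\in C^5$, the coefficient of $z^4$ at the origin gives $\varkappa=0$. Then $\zeta$ is a constant multiple of $\vartheta$. The condition $\ell(u)=0$ yields $\int_{-1}^1\zeta\,dz=0$, so $\hat u=0$.

\smallskip
\textbf{Step 5. Conclusion.} By Step 4 and \eqref{log}, $\int_B(1+P_1)u^2\to0$ for every ball $B$. Test the second equation in \eqref{lin} with $\varphi^2u$, where $\varphi$ is a symmetric cutoff supported in $B$. By \eqref{pot} and \eqref{hardy},
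$$
\int\varphi^2|\nabla u|^2\le C\int_B(1+P_1)u^2+C\|\nabla p\|_{L^2}\Big(\int_B(1+P_1)u^2\Big)^{1/2}+o(1)\to0 .
$$
Hence $\|\varphi u\|_V\to0$. For $Y\in\{\partial_z,\Lambda\}$, integration by parts bounds $\|\varphi Yq\|_V^2$ by the local $V$-norm of $q$ times those of $Yq$ and $Y^2q$. By induction, $\|\varphi\,\partial^\alpha u\|_V\to0$ for $|\alpha|<N$.

The contribution of $\{R\ge R_0\}$ to $\|u\|_{\rm low}$ is $O(R_0^{-1/2})$. For $\alpha=0$ this uses $\sup_\Sigma I_\Sigma(u)\le C$, which was shown in the proof of Lemma \ref{mult}. Therefore $\mathcal K\to0$. In view of \eqref{apriori}, this contradicts $\|u\|_\X^\sharp+|\varkappa|=1$. \qed

\section{The self-similar solution: proof of Theorem \ref{profile}}\label{S6}

\textbf{Step 1. Continuation.} For $\lambda\in[0,1]$ we seek $(w,\mu,\kappa)\in\HH^0\times\HH^{-2}\times\R$ such that
\begin{equation}\label{hom}
\begin{gathered}
\beta(w)\partial_tw-\Delta\mu=(1-\lambda)\mathcal E_1,\\
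-\Delta w-\beta(w)\mu=(1-\lambda)\mathcal E_2+\kappa\vartheta P_0,\qquad\ell(w-w_L)=0 .
\end{gathered}
\end{equation}
For $\lambda=0$, the triple $(w_L,\mu_L,-\delta k(c))$ is a solution. Choose $\epsilon_L=o(\delta)$ with $\|\mathcal E\|_\Y^\sharp=o(\epsilon_L)$, and consider solutions satisfying
\begin{equation}\label{ball}
\|w-w_L\|_\X^\sharp+|\kappa+\delta k(c)|\le\epsilon_L .
\end{equation}
These satisfy \eqref{near}. After eliminating $\mu$, the linearization of \eqref{hom} in $(w,\kappa)$ is Fredholm of index zero by Lemma \ref{fred}(1). Its kernel consists of smooth functions, so it is trivial by Proposition \ref{linear}. Hence the solution can be continued locally in $\lambda$, smoothly in every $C^k$ norm.

The $\lambda$-derivative solves \eqref{lin} with $f=-\mathcal E$. By Proposition \ref{linear}, the left-hand side of \eqref{ball} stays below $C\|\mathcal E\|_\Y^\sharp$. We fix $L$ so large that this is less than $\epsilon_L/2$, that $\epsilon_L<\delta|k(c_0/2)|$, and that \eqref{ball} implies $|w-w_L|\le1$.

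\smallskip
\textbf{Step 2. Compactness.} By Lemma \ref{mult}, the solutions satisfying \eqref{ball} are bounded and equicontinuous on compact subsets of $Q$. On such sets they satisfy
$$
\big|\partial_tw+\beta(w)^{-2}\Delta^2w\big|\le C\Big(1+\sum_{j=1}^3|\nabla^jw|^{4/j}\Big).
$$
Suppose that $A=\max_Qd\sum_{j=1}^3|\nabla^jw|^{1/j}$ is unbounded along a sequence of such solutions. By homogeneity, the maximum is attained at a point with $d=1$. Rescale parabolically by $1/A$ around that point. On a backward unit cylinder, the rescaled functions have bounded spatial derivatives up to order three. Interior $L^p$ estimates make these derivatives uniformly H\"older continuous. A subsequence therefore converges to a nonconstant function, which contradicts equicontinuity.

So $A$ is bounded. The $L^p$ and Schauder estimates then bound all derivatives, and the branch reaches $\lambda=1$. By the implicit function theorem, its endpoint $(w_c,\kappa_c)$ depends continuously on $c$. By \eqref{ball}, $\kappa_c$ has opposite signs at $c=c_0/2$ and at $c=2c_0$.

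\smallskip
\textbf{Step 3. Choice of $c$ and perturbation of the coefficients.} Let $B(s)=\int_0^s\beta$ and $a_*=(\beta\circ B^{-1})^{-2}$. Let $I$ be a compact interval containing the ranges of all $B(w_c)$ in its interior. For $\phi=B(w)$, consider
$$
\partial_t\phi=\div(b(\phi)\nabla\mu),\qquad\mu=-a(\phi)\Delta\phi-\tfrac12a'(\phi)|\nabla\phi|^2-\frac{\kappa\vartheta P_0}{\beta(w)},\qquad\ell(w-w_L)=0 .
$$
For $(a,b)=(a_*,1)$ this is \eqref{hom} at $\lambda=1$, whose linearization is invertible for every $c\in[c_0/2,2c_0]$. For smooth $(a,b)$ close to $(a_*,1)$ in $C^6(I)$, the implicit function theorem gives a nearby family of smooth homogeneous solutions, continuous in $c$. The multiplier $\kappa$ still changes sign, so it vanishes for some $c$. The corresponding $\phi_*=B(w)$ solves \eqref{CH1}--\eqref{CH2} with $\Psi=0$.

Finally, $w(\cdot,0)$ equals $-L+O(1)$ on the axis and $O(1)$ on the plane $\{z=0\}$. For $L$ large, $\phi_*(\cdot,0)$ is therefore not constant. \qed

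\section{Blow-up in bounded domains: proof of Theorem \ref{main}}\label{S7}

\textbf{Step 1. The set $\mathcal O$.} When $\Psi=0$, the substitution $\phi=m+\epsilon\tilde\phi(x,b(m)t)$ replaces $(a,b)$ by
$$
\tilde a(s)=a(m+\epsilon s),\qquad\tilde b(s)=b(m+\epsilon s)/b(m).
$$
Fix $\epsilon>0$ with $m+\epsilon I\subset(-1,1)$ and $\|\tilde b-1\|_{C^6(I)}<\varepsilon_*/2$. Let $\mathcal O$ consist of the smooth positive $a$ with $\|\tilde a-a_*\|_{C^6(I)}<\varepsilon_*/2$. For $a\in\mathcal O$, Theorem \ref{profile} provides a self-similar solution $\phi_*$ whose range is a compact subset of $(-1,1)$.

We take $x_0=0$ and work on $\Omega\times[-T,0]$, with the spaces $\mathcal C^k_\nu$ restricted to this set. Write $\chi_s=\chi(|x|/s)$. For small $s_0$ and for $m'$ near $m$, let
$$
\phi^\circ=\chi_{s_0}\phi_*+(1-\chi_{s_0})m' .
$$
Let $\mathcal F(\phi)=\partial_t\phi-\div(b(\phi)\nabla\mu)$, with $\mu$ given by \eqref{CH2}. If $\partial_\n\phi=0$, the condition $\partial_\n\mu=0$ reads
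$$
\mathcal B(\phi):=\partial_\n\Delta\phi+\frac{a'(\phi)}{2a(\phi)}\partial_\n|\nabla\phi|^2=0 .
$$
Let $\mathcal P$ be the linearization at $\phi_*$ of the equation without potential. Let $\gamma',\gamma$ and the right inverse $\mathcal T$ be given by Lemma \ref{fred}(2). Near the origin, $\mathcal F(\phi^\circ)=O(d^{-2})$, and $\mathcal F'(\phi^\circ)-\mathcal P$ is smaller than $\mathcal P$ by a factor $d^2$, both in scale-invariant norms.

\smallskip
\textbf{Step 2. A right inverse.} Consider $(\mathcal F'(\phi^\circ),\partial_\n\Delta)$ acting on those $\psi\in\mathcal C^4_\gamma$ with $\partial_\n\psi=0$ and $\psi(\cdot,-T)=0$ outside $B_{s_0}$. Its target consists of pairs $(f,f_b)$, where $f\in\mathcal C^0_{\gamma-4}$ and $f_b$ is a boundary function of parabolic class $C^{3/2}$ vanishing at $t=-T$. We construct a right inverse that is bounded uniformly for small $T$. Let $s$ be small and $T\le s^4$.

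Extend $f_1=\chi_sf$ to $t<-T$ as $f_1(x,-T)\chi\big((t+T)/d(x,-T)^4\big)$. The extension is supported in $\{d\le Cs\}$, so $\|\mathcal Tf_1\|_{\mathcal C^4_{\gamma'}}\le Cs^{\gamma-\gamma'}\|f\|$. Hence $\psi_1=\chi_{\sqrt s}\,\mathcal Tf_1$ satisfies
$$
\|\mathcal F'(\phi^\circ)\psi_1-f_1\|\le C\big(s^{(\gamma-\gamma')/2}+s\big)\|f\| .
$$

Next modify $\phi^\circ$ inside $B_{s/8}$ to make it smooth. Solve the corresponding linear initial-boundary value problem with data $((1-\chi_s)f,f_b)$ and zero initial value. Multiply the solution by $1-\chi_{s/4}$ and call the result $\psi_2$. Its norm is at most $C_s\|(f,f_b)\|$. The only error is a third-order commutator. Since the initial value is zero, this error is at most $C_sT^{1/4}\|(f,f_b)\|$.

Choose first $s$ and then $T$ small. Then $\psi_1+\psi_2$ is an approximate right inverse with error at most $\frac12$, and a Neumann series makes it exact.

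\smallskip
\textbf{Step 3. The nonlinear problem.} For small $s'$ put
$$
\phi^T=\phi^\circ-t\,(1-\chi_{s'})\,\mathcal F(\phi^\circ)(\cdot,0).
$$
The added term tends to zero with all its spatial derivatives as $T\to0$, and its time derivative enters $\mathcal F$ linearly. Therefore
$$
\limsup_{T\to0}\|\mathcal F(\phi^T)\|_{\mathcal C^0_{\gamma-4}}\le C(s')^{2-\gamma},\qquad\|\mathcal F'(\phi^T)-\mathcal F'(\phi^\circ)\|\to0,\qquad\mathcal B(\phi^T)=0 .
$$
Since $\gamma>0$, the derivatives of $\mathcal F$ and $\mathcal B$ are Lipschitz continuous near $\phi^T$, uniformly in $T$. For small $s'$ and $T$, Step 2 and the contraction principle give an exact solution $\phi=\phi^T+\psi$, with $\|\psi\|_{\mathcal C^4_\gamma}$ as small as we wish. By parabolic regularity, $\phi$ is smooth for $t>-T$ away from the origin. We take $\phi_0=\phi(-T/2)$, shift time, and rename $T/2$ as $T$. By the uniqueness of strong solutions \cite[Theorem 1.3(2)]{CGGS}, $\phi$ is the strong solution issuing from $\phi_0$.

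\smallskip
\textbf{Step 4. Conclusion.} The construction is uniform and continuous in $m'$, for $m'$ in a short compact interval centered at $m$. Up to the arbitrarily small corrections of Step 3,
$$
\overline{\phi_0}=m'+O(s_0^3),\qquad\|\phi_0-m'\|_{H^1(\Omega)}=O(s_0^{1/2}),
$$
because $|\nabla\phi_*|\le C/|x|$. Take the interval short and then $s_0$ small. The intermediate value theorem gives $m'$ with $\overline{\phi_0}=m$ and $\|\phi_0-m\|_{H^1(\Omega)}<\varepsilon$.

Parts (1) and (2) of the theorem hold by construction. Since $\phi_*(\cdot,0)$ is nonconstant and homogeneous of degree zero, $\phi(\cdot,T)$ has no limit at $x_0$. The chemical potential $\mu_*$ of $\phi_*$ is not constant in space. Otherwise $\Lambda\phi_*=0$ at $t=-1$, and $\phi_*$ would be constant. Likewise $\nabla^2\phi_*\not\equiv0$, because $\phi_*$ is bounded. Integrating over a ball of radius $C(T-t)^{1/4}$ around $x_0$ and using (2) gives the lower bounds in (3). \qed

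\end{document}
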